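# On the Moduli of Tensor Diagram Invariants of Hopf Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed tensor diagrams, such as those defining the Kuperberg invariant, are numerical invariants of finite dimensional Hopf algebras. In a fixed dimension each diagram takes finitely many values on semisimple Hopf algebras, and also on pointed ones. We show that this finiteness fails in general. The diagram of the twisted $I$-bundle over the Klein bottle counts self-dual irreducible representations in the semisimple case, yet it takes every complex value on Hopf algebras of dimension $32$. Hence Kaplansky's tenth conjecture is false even up to degeneration. We also prove that the moduli space of closed orbits has dimension at least of order $(\log n)^2$ when the dimension $n$ is a power of $2$. The examples combine a lifting and a Drinfeld twist which cannot be scaled away simultaneously.

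## 1 Introduction

Kuperberg [Ku1, Ku2] showed how to turn a Heegaard diagram into a tensor network in the structure maps of a finite dimensional Hopf algebra. Chang and Cui [CC] compared the resulting invariant $Z_{\rm Kup}$ of framed $3$-manifolds with the Hennings–Kauffman–Radford invariant of the Drinfeld double. They also proposed reading the construction backwards: fix the diagram, and use its value to study the Hopf algebra. For lens spaces one obtains Frobenius–Schur indicators. Gauge invariance has since been proved for lens spaces and for further families of closed framed manifolds [CNW, CWZ].

This raises the question of what kind of number a diagram can produce. For semisimple Hopf algebras the answer is rigid. There are finitely many of them in each dimension [St], so every closed diagram takes finitely many values, all algebraic. These values form a complete set of isomorphism invariants [DKS, Me1].

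Kaplansky's tenth conjecture asserted the same finiteness for all Hopf algebras. It was disproved in [AS, BDG, Ge], and infinite families exist already in dimension $32$ [Gr, EG]. However, these families are invisible to tensor diagrams, because their members degenerate to a common graded Hopf algebra.

One is therefore led to a weaker form of the conjecture. Let $\mathcal M_n$ be the affine variety whose points are the closed orbits of $n$-dimensional complex Hopf algebras. Its coordinate ring is spanned by the closed tensor diagrams. Is $\mathcal M_n$ finite? Equivalently, does every closed diagram take only finitely many values in dimension $n$?

We give a negative answer. Let $K_j(H)$ be the normalized value of the standard Heegaard diagram of the orientable $I$-bundle over the non-orientable surface of genus $j$ (see Section 3.1). If $H$ is semisimple, then $K_2(H)$ is the number of self-dual irreducible representations of $H$.

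**Theorem 1.1.** There is a family $H_t$, $t\in\mathbb C$, of Hopf algebras of dimension $32$, with structure constants polynomial in $t$, such that for all $j\ge1$,
$$K_j(H_t)=16+8\left(\tfrac12+t\right)^j+8\left(\tfrac12-t\right)^j .$$
In particular, $K_2(H_t)=20+16t^2$. All $H_t$ with $t\neq0$ are gauge equivalent to one pointed Hopf algebra.

**Theorem 1.2.** If $2^{4m+1}$ divides $n$, then $\dim\mathcal M_n\ge\binom{m-1}{2}$.

Thus there are infinitely many Hopf algebras of dimension $32$ no two of which have a common degeneration. There are also Hopf algebras none of whose degenerations is defined over $\overline{\mathbb Q}$. Moreover, one diagram can take all but one complex value on a single gauge class. This contrasts with the closed manifolds treated in [CNW, CWZ].

The invariant theoretic framework is due to Datt, Kodiyalam and Sunder [DKS] and to Meir [Me1, Me2]. Our two ingredients are also standard: liftings of exterior algebras [AS, Gr], and exponential twists of supergroup algebras [AEG, EG]. Either deformation alone can be removed by rescaling the nilpotent generators. The new point is that a group element can tie the two rescalings together, so that the product of the parameters survives and is detected by an explicit diagram. Müller [Mü] and Andruskiewitsch and García [AG] constructed other infinite families, as finite quantum subgroups. Diagram invariants may well vary on those too, but we know of no computation showing this.

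The results have limits. They concern diagrams of manifolds with boundary and give nothing new about $Z_{\rm Kup}$ of closed manifolds. The invariants $K_j$ are not gauge invariants. We do not decide whether a diagram that is a gauge invariant can vary continuously, nor whether each dimension contains only finitely many Hopf algebras up to Morita equivalence of their representation categories.

Section 2 fixes conventions. Section 3 defines $K_j$ and explains why the pointed and triangular families give nothing. Sections 4 and 5 prove Theorems 1.1 and 1.2, respectively.

## 2 Hopf Algebras

All Hopf algebras are finite dimensional over $\mathbb C$. The structure maps are $M,i,\Delta,\epsilon,S$, and we write $\Delta(h)=h_{(1)}\otimes h_{(2)}$.

### 2.1 Tensor Networks

We use tensor diagrams as in [CC, Section 2.1]. A diagram in the structure maps with no free legs evaluates to a scalar, which we call a *diagram invariant*.

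Let $\mathcal X_n$ be the affine variety of Hopf algebra structures on $\mathbb C^n$. The orbits of $GL_n$ on $\mathcal X_n$ are the isomorphism classes. Diagram invariants are $GL_n$-invariant regular functions, defined over $\mathbb Q$. By the first fundamental theorem of invariant theory they span $\mathbb C[\mathcal X_n]^{GL_n}$; see [DKS, Me1]. Put
$$\mathcal M_n=\operatorname{Spec}\mathbb C[\mathcal X_n]^{GL_n}.$$

A *degeneration* of $H$ is a point in the closure of its orbit. It has the same diagram invariants as $H$. Each orbit closure contains exactly one closed orbit, and the closed orbits are the points of $\mathcal M_n$. The associated graded Hopf algebra of any Hopf filtration of $H$ is a degeneration of $H$: choose a splitting and rescale its pieces by powers of a parameter tending to $0$ or $\infty$.

### 2.2 The Trace and the Cotrace

Let $\{h_a\}$ be a basis of $H$ and $\{h^a\}$ the dual basis. The *trace* $\chi\in H^*$ and the *cotrace* $\rho=\rho_H\in H$ are
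$$\chi(h)=\sum_a h^a(hh_a),\qquad \rho=\sum_a h^a(h_{a(2)})\,h_{a(1)} .$$
Each is obtained from $M$ or $\Delta$ by joining two legs. For $\varphi\in H^*$, the number $\varphi(\rho)$ is the trace of left multiplication by $\varphi$ on $H^*$.

**Lemma 2.1.**

1. If $\gamma\in H$ is group-like, then $\gamma\rho=\rho$.
2. If $\pi:H\to\bar H$ is a surjection of Hopf algebras, then $\pi(\rho_H)=\dfrac{\dim H}{\dim\bar H}\,\rho_{\bar H}$.

*Proof.* For the first part, compute $\rho$ in the basis $\{\gamma h_a\}$. The result is $\gamma\rho$.

For the second part, the Nichols–Zoeller theorem [NZ] says that $H^*$ is a free left module over the Hopf subalgebra $\bar H^*$. Compare the traces of left multiplication by $\varphi\in\bar H^*$ on $H^*$ and on $\bar H^*$. ∎

### 2.3 Twists

A *twist* of $H$ is an invertible $J\in H\otimes H$ such that $(\epsilon\otimes id)J=(id\otimes\epsilon)J=1$ and
$$(J\otimes1)\,(\Delta\otimes id)(J)=(1\otimes J)\,(id\otimes\Delta)(J).\tag{1}$$
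The algebra $H$ with comultiplication $\Delta_J=J\Delta(\cdot)J^{-1}$ is again a Hopf algebra. Its antipode is $QS(\cdot)Q^{-1}$, where $Q=M(id\otimes S)(J)$ and $Q^{-1}=M(S\otimes id)(J^{-1})$. It is *gauge equivalent* to $H$, meaning that the two representation categories are tensor equivalent.

## 3 Invariants from Hopf Algebras

### 3.1 The Invariants $K_j$

Define
$$\omega=\rho_{(1)}\rho_{(2)}\in H,\qquad K_j(H)=\frac{\chi(\omega^j)}{(\dim H)^j}\quad(j\ge1).$$
These are diagram invariants involving only $M$ and $\Delta$. They are the power sums of the eigenvalues of left multiplication by $\omega/\dim H$.

The diagram has a topological origin. The orientable $I$-bundle over the closed non-orientable surface of genus $j$ is a genus $j$ handlebody with one $2$-handle attached along $a_1^2\cdots a_j^2$. In this Heegaard diagram the upper circle crosses each of the $j$ lower circles twice in succession, always with the same sign. The rule of [Ku1] assigns $\rho$ to each lower circle and $\chi$ to the upper circle, and the contraction is $\chi(\omega^j)$. Topological invariance in [Ku1] requires $S^2=id$. We use only that the contraction is an invariant of $H$.

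If $H$ is semisimple, then $\rho/\dim H$ is the normalized integral [LR]. The element $\omega/\dim H$ is then central, and acts on a simple module $V$ by $\nu_2(V)/\dim V$, where $\nu_2(V)$ is the Frobenius–Schur indicator [LM, KSZ]. Therefore
$$K_j(H)=\sum_V\nu_2(V)^j(\dim V)^{2-j}.$$
Since $\nu_2(V)=\pm1$ for self-dual $V$ and $\nu_2(V)=0$ otherwise, $K_2(H)$ counts the self-dual simple modules.

### 3.2 The Chevalley Property

A Hopf algebra has the *dual Chevalley property* if its coradical is a Hopf subalgebra, and the *Chevalley property* if its dual has the dual Chevalley property. Pointed Hopf algebras have the former, and the triangular families of [EG] have the latter. The next statement is essentially contained in [Me2]. We include the argument for comparison with Theorem 1.1.

**Proposition 3.1.** On Hopf algebras of dimension $n$ with the Chevalley or the dual Chevalley property, each diagram invariant takes finitely many values, all algebraic.

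*Proof.* Duality is an automorphism of $\mathcal X_n$ which permutes the orbits. So we may assume that the coradical $L$ of $H$ is a Hopf subalgebra. It is semisimple by [LR].

The coradical filtration degenerates $H$ to a bosonization $R\#L$. Here $R$ is a graded Hopf algebra of Yetter–Drinfeld modules over $L$, with $R(0)=\mathbb C$ and with space of primitive elements $R(1)$.

Suppose $R$ is not a Nichols algebra. Then it is not generated by $R(1)$. Filtering by powers of the augmentation ideal gives a degeneration $R'$ that is generated in degree one, with $\dim R'(1)>\dim R(1)$. If $R'$ is not a Nichols algebra, it has primitive elements of higher degree. Its coradical filtration then gives a degeneration with a still larger degree one part, and we repeat. The process stops, so $H$ degenerates to $\mathfrak B(V)\#L$ for some Nichols algebra $\mathfrak B(V)$.

There are finitely many possible $L$ by [St]. For each of them the Yetter–Drinfeld category is semisimple with finitely many simple objects, so there are finitely many $V$ with $\dim V\le n$. Hence the set of values is finite. It is stable under $\operatorname{Aut}(\mathbb C)$, so it consists of algebraic numbers. ∎

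## 4 Main Results I

**Theorem 4.1** (= Theorem 1.1). There is a polynomial family $H_t$ of Hopf algebras of dimension $32$ with
$$K_j(H_t)=16+8\left(\tfrac12+t\right)^j+8\left(\tfrac12-t\right)^j,$$
and all $H_t$ with $t\ne0$ are gauge equivalent to one pointed Hopf algebra.

The proof occupies four subsections. Section 4.1 constructs a Hopf algebra $H_b$ for each symmetric $m\times m$ matrix $b$. Sections 4.2 and 4.3 compute $\rho$ and $\omega$. Section 4.4 specializes to $m=1$. The general case is used in Section 5.

### 4.1 The Hopf Algebras $H_b$

Let $G_0\cong(\mathbb Z/2)^{2m}$ have generators $g_1,\dots,g_m,g'_1,\dots,g'_m$. Let $G=G_0\rtimes\langle k\rangle$, where $k^2=1$ and $kg_ik=g_i'$. Let $\operatorname{sgn}:G_0\to\{\pm1\}$ send every generator to $-1$, and let $E$ be its kernel. Then $E$ is normal in $G$.

For a symmetric complex matrix $b=(b_{ij})$, let $A_b$ be the algebra generated by $\mathbb C[G]$ and elements $x_i,x_i'$, $1\le i\le m$, subject to
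$$\gamma x_i\gamma^{-1}=\operatorname{sgn}(\gamma)x_i,\qquad \gamma x'_i\gamma^{-1}=\operatorname{sgn}(\gamma)x'_i\quad(\gamma\in G_0),\qquad kx_ik=x_i',$$
$$x_ix_j+x_jx_i=0,\qquad x'_ix'_j+x'_jx'_i=0,\qquad x_ix'_j+x'_jx_i=b_{ij}(1-g_ig'_j).\tag{2}$$
For $S\subset\{1,\dots,m\}$ we write $x_S$ for the product of the $x_i$, $i\in S$, in increasing order. The same convention applies to other indexed symbols.

**Lemma 4.2.** The elements $x_Sx'_T\gamma$, $\gamma\in G$, form a basis of $A_b$, so $\dim A_b=2^{4m+1}$. The formulas
$$\Delta(\gamma)=\gamma\otimes\gamma,\qquad\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\qquad\Delta(x'_i)=x'_i\otimes1+g'_i\otimes x'_i$$
make $A_b$ a pointed Hopf algebra.

*Proof.* The relations (2) define a Clifford algebra $Cl$ over the commutative ring $\mathbb C[E]$. It is free with basis $\{x_Sx'_T\}$.

The group $G$ acts on $Cl$, by conjugation on $\mathbb C[E]$ and by the stated formulas on the generators. The symmetry of $b$ is what makes $k$ respect (2). The subgroup $E$ acts trivially and is central in $Cl$. Hence $Cl\otimes_{\mathbb C[E]}\mathbb C[G]$, with the smash product multiplication, is an algebra. It has the presentation of $A_b$, which gives the basis.

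Let $y,y'$ be any two of the $2m$ generators, with associated group-like elements $\gamma,\gamma'$, and put $w=yy'+y'y$. Since $\gamma$ and $\gamma'$ anticommute with $y$ and $y'$,
$$\Delta(y)\Delta(y')+\Delta(y')\Delta(y)=w\otimes1+\gamma\gamma'\otimes w .$$
Every multiple $w$ of $1-\gamma\gamma'$ satisfies $\Delta(w)=w\otimes1+\gamma\gamma'\otimes w$. So $\Delta$ respects (2), and it clearly respects the other relations. A bialgebra generated by a group of group-like elements and by skew-primitive elements over that group is a pointed Hopf algebra. ∎

Now put
$$u_i=x_ig_i,\quad u'_i=x'_ig'_i,\qquad \tau_i=u_i\otimes x_i,\quad\tau_i'=u_i'\otimes x_i',$$
$$J=\prod_i(1+\tau_i),\qquad J'=\prod_i(1+\tau_i')=(k\otimes k)J(k\otimes k).$$
The $\tau_i$ commute with one another and have square zero. The same holds for the $\tau'_i$.

**Lemma 4.3.** $J$ is a twist of $A_b$.

*Proof.* In $A_b^{\otimes3}$ put
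$$X_{i1}=x_i\otimes1\otimes1,\qquad X_{i2}=g_i\otimes x_i\otimes1,\qquad X_{i3}=g_i\otimes g_i\otimes x_i.$$
These $3m$ elements anticommute pairwise and have square zero, so products of two of them commute with one another. We have
$$\tau_i\otimes1=X_{i1}X_{i2},\qquad(\Delta\otimes id)\tau_i=(X_{i1}+X_{i2})X_{i3},$$
$$1\otimes\tau_i=X_{i2}X_{i3},\qquad(id\otimes\Delta)\tau_i=X_{i1}(X_{i2}+X_{i3}).$$
Since $J=\exp\sum_i\tau_i$, both sides of (1) equal
$$\exp\sum_i\left(X_{i1}X_{i2}+X_{i1}X_{i3}+X_{i2}X_{i3}\right).$$
The counit conditions are clear. ∎

Let $H_b$ be the twist of $A_b$ by $J$. In the basis of Lemma 4.2, all its structure constants are polynomials in the $b_{ij}$. For $\gamma\in G_0$ the element $\gamma\otimes\gamma$ commutes with $J$, so $\gamma$ remains group-like in $H_b$. The element $k$ does not:
$$\Delta_J(k)=JJ'^{-1}(k\otimes k),\qquad JJ'^{-1}=\sum_{S,T}(-1)^{|T|}\,u_Su'_T\otimes x_Sx'_T.\tag{3}$$

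**Remark.** Rescaling all $x_i,x_i'$ by a common factor changes $b$ and the $\tau_i$ in opposite directions. Without $k$, one could rescale the $x_i'$ alone and send $b$ to $0$ while keeping $J$ fixed. The relation $kx_ik=x_i'$ prevents this.

### 4.2 Computing the Cotrace

**Lemma 4.4.** The cotrace of $H_b$ is $\rho=4^m\sum_{\gamma\in G}\gamma$.

*Proof.* Let $e=|E|^{-1}\sum_{\gamma\in E}\gamma$. This is a central idempotent. The ideal $(1-e)H_b$ is generated by the $\gamma-1$, $\gamma\in E$, so it is a Hopf ideal. Let $\pi:H_b\to\bar H$ be the quotient map. It is injective on $eH_b$.

By Lemma 2.1 we have $\rho\in eH_b$ and $\pi(\rho)=|E|\,\rho_{\bar H}$. The claimed value also lies in $eH_b$. So it suffices to prove that
$$\rho_{\bar H}=4^m\sum_{\gamma\in G/E}\gamma .$$

In $\bar H$ all $g_i$ and $g'_i$ have the same image $g$, and $G/E=\{1,g,k,gk\}$. All the generators $x_i,x'_i$ anticommute. The subalgebra $B$ generated by $g$ and the $x_i,x'_i$ is therefore graded by $\mathbb Z^{2m}$, where $g$ has degree $0$ and the $x_i,x_i'$ have the standard basis vectors as degrees. Only degrees with all entries in $\{0,1\}$ occur.

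Take a basis element $y\gamma$, with $y=x_Sx'_T$ and $\gamma\in G/E$. Then
$$\Delta_J(y\gamma)=J\,\Delta(y)\,J_\gamma^{-1}\,(\gamma\otimes\gamma),\qquad J_\gamma\in\{J,J'\}.$$
Expand the right side into terms $v\gamma\otimes v'\gamma$ with $v,v'\in B$ homogeneous. Each $\tau_i$ or $\tau_i'$ has total degree equal to twice a basis vector, while $\Delta(y)$ has total degree $\deg y$.

A term contributes to the cotrace only if $\deg v'=\deg y$. In that case $\deg v\in2\mathbb Z^{2m}$, which forces $\deg v=0$. So no factor $\tau_i$ or $\tau'_i$ occurs, and the term is $g^{|S|+|T|}\gamma\otimes y\gamma$. Summing $g^{|S|+|T|}\gamma$ over all $S,T,\gamma$ gives the claim. ∎

### 4.3 Computing $\omega$

For $\gamma\in G_0$ we have $M\Delta_J(\gamma)=\gamma^2=1$. For the other coset, write $\gamma^k=k\gamma k$. By (3),
$$M\Delta_J(\gamma k)=\sum_{S,T}(-1)^{|T|}\,\gamma\,u_Su'_T\,k\,\gamma\,x_Sx'_T\,k=\gamma\gamma^k\sum_{S,T}(-1)^{|T|}\operatorname{sgn}(\gamma)^{|S|+|T|}\,u_Su'_T\,x'_Sx_T .$$
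Lemma 4.4 now gives
$$\omega=16^m+4^m\sum_{S,T}\Big(\sum_{\gamma\in G_0}\operatorname{sgn}(\gamma)^{|S|+|T|}\gamma\gamma^k\Big)(-1)^{|T|}\,u_Su'_T\,x'_Sx_T.\tag{4}$$
Terms with $S\cap T\ne\emptyset$ vanish. Indeed, $u'_Tx'_S$ is then a multiple of $x'_Tx'_S=0$.

The following identity evaluates the remaining sums. Put $\beta_{ij}=b_{ij}(1-g_ig_j')\in\mathbb C[E]$.

**Lemma 4.5.** For $I\subset\{1,\dots,m\}$ with $|I|=r$,
$$\sum_{S\sqcup T=I}x_S\,x'_T\,x'_S\,x_T=(-1)^{r(r-1)/2}\det(\beta_{ij})_{i,j\in I}.$$

*Proof.* For $y\in Cl$ of parity $|y|$, define
$$L_i(y)=x_iy,\qquad R_i(y)=(-1)^{|y|+1}yx_i .$$
These $2m$ operators anticommute pairwise. The sum $\partial_i=L_i+R_i$ is the supercommutator with $x_i$. It is an odd $\mathbb C[E]$-linear derivation with $\partial_i(x_j')=\beta_{ij}$. By the Leibniz rule,
$$\partial_I(x'_I)=(-1)^{r(r-1)/2}\det(\beta_{ij})_{i,j\in I}.$$

On the other hand, let $\sigma(S,T)$ be the sign of the shuffle which lists $S$ before $T$. Then
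$$\partial_I=\sum_{S\sqcup T=I}\sigma(S,T)L_SR_T,\qquad x'_I=\sigma(T,S)\,x'_Tx'_S,\qquad R_T(x'_I)=(-1)^{|T|(r+1)}x'_I\,x_T .$$
Since $\sigma(S,T)\sigma(T,S)=(-1)^{|S||T|}$, the total sign of the term indexed by $(S,T)$ is
$$(-1)^{|T|(|S|+r+1)}=(-1)^{|T|(|T|+1)}=1 .$$
So $\partial_I(x_I')$ is also the left side of the lemma. ∎

The elements $z_i=g_ig'_i$ are central in $H_b$. Hence $f=\prod_i\frac{1-z_i}{2}$ is a central idempotent.

**Proposition 4.6.**
$$f\omega=16^m f\Big(1-\sum_{|I|\ \mathrm{odd}}\det\big(b_{ij}(g_i+g_j)\big)_{i,j\in I}\Big).$$

*Proof.* We compute in $fH_b$. There $g'_i=-g_i$, and $\gamma\gamma^k=\operatorname{sgn}(\gamma)$ for all $\gamma\in G_0$. So the inner sum in (4) is $4^m$ if $|S|+|T|$ is odd, and $0$ otherwise.

Let $I=S\sqcup T$ and $r=|I|$. The sign $(-1)^{|T|}$ converts $u'_T$ into $\prod_{j\in T}x'_jg_j$. Move the $r$ group elements to the far right. The $l$-th of them passes $(r-l)+r$ generators, so
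$$(-1)^{|T|}u_Su'_T\,x'_Sx_T=(-1)^{r(r+1)/2}\,x_Sx'_Tx'_Sx_T\;g_I .$$
By Lemma 4.5, the sum over all decompositions of $I$ is
$$(-1)^r\,g_I\det(\beta_{ij})_{i,j\in I}=(-1)^r\det(g_i\beta_{ij})_{i,j\in I}.$$
Finally, in $fH_b$ we have $g_i\beta_{ij}=b_{ij}\,g_i(1+g_ig_j)=b_{ij}(g_i+g_j)$. ∎

### 4.4 The Case $m=1$

Take $m=1$ and $b=(t)$, and write $H_t=H_b$. It has dimension $32$. Proposition 4.6 gives
$$f\omega=16f(1-2tg_1).$$

In $(1-f)H_t$ we have $\gamma\gamma^k=1$ for all $\gamma\in G_0$. So only terms of (4) with $|S|+|T|$ even survive. The term $S=T=\{1\}$ vanishes, and therefore
$$(1-f)\omega=32(1-f).$$

Thus $\omega$ lies in $\mathbb C[G_0]$, over which $H_t$ is free of rank $8$. Left multiplication by $\omega/32$ has the eigenvalue $1$ with multiplicity $16$, and the eigenvalues $\frac12+t$ and $\frac12-t$ with multiplicity $8$ each. This gives the formula for $K_j(H_t)$.

For $t\ne0$, rescaling $x_1$ and $x_1'$ by $\sqrt t$ identifies $A_t$ with $A_1$. Since $H_t$ is a twist of $A_t$, it is gauge equivalent to the pointed Hopf algebra $A_1$. This proves Theorem 4.1. ∎

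**Corollary 4.7.**

1. If $t^2\neq t'^2$, then $H_t$ and $H_{t'}$ have no common degeneration. In particular, $\mathcal X_{32}$ contains infinitely many closed orbits.
2. If $t$ is transcendental, no degeneration of $H_t$ is defined over $\overline{\mathbb Q}$.
3. For all but finitely many $t$, no degeneration of $H_t$ has the Chevalley or the dual Chevalley property.

*Proof.* Every degeneration $H'$ of $H_t$ has $K_2(H')=20+16t^2$. This gives the first two parts. The third follows from Proposition 3.1. ∎

## 5 Main Results II

Tensor products of the $H_t$ only give a lower bound of order $\log n$ for $\dim\mathcal M_n$. The off-diagonal entries of $b$ give a quadratic one.

**Theorem 5.1** (= Theorem 1.2). If $2^{4m+1}$ divides $n$, then $\dim\mathcal M_n\ge\binom{m-1}{2}$.

*Proof.* We may assume $m\ge3$. Put $d=\binom{m-1}{2}$. Restrict to the matrices $b$ with
$$b_{11}=\tfrac12,\qquad b_{1j}=b_{jj}=0\quad(j\ge2),\qquad b_{ij}=b_{ji}=y_{ij}\quad(2\le i<j\le m),$$
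where the $y_{ij}$ are $d$ independent variables.

First suppose that $n=2^{4m+1}$. Then $y\mapsto H_b$ is a morphism $\mathbb A^d\to\mathcal X_n$. Let $\mathcal R\subset\mathbb C[y]$ be the subalgebra generated by the functions $K_j(H_b)$. It is contained in the pull-back of $\mathbb C[\mathcal M_n]$. So it suffices to show that $\mathcal R$ has transcendence degree $d$.

For $s\in\{\pm1\}^m$ define
$$\phi_s=\sum_{|I|\ \mathrm{odd}}\det\big(b_{ij}(s_i+s_j)\big)_{i,j\in I}\in\mathbb C[y],\qquad p_s=f\prod_i\frac{1+s_ig_i}{2}.$$
The element $p_s$ is a non-zero idempotent of $\mathbb C[G_0]$. By Proposition 4.6,
$$\omega\,p_s=16^m(1-\phi_s)\,p_s .$$
So $16^m(1-\phi_s)$ is an eigenvalue of left multiplication by $\omega$. By Newton's identities, the coefficients of the characteristic polynomial of this operator lie in $\mathcal R$. Hence every $\phi_s$ is integral over $\mathcal R$.

Now take $s_1=1$. The first row of the matrix $\big(b_{ij}(s_i+s_j)\big)$ is $(1,0,\dots,0)$, and its other diagonal entries vanish. The minor indexed by $I$ is homogeneous in $y$. Its degree is $|I|-1$ if $1\in I$, and $|I|$ otherwise. The non-zero minors of degree at most two come from $I=\{1\}$ and $I=\{1,i,j\}$. Since $(s_i+s_j)^2=2+2s_is_j$,
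$$\phi_s=1-\sum_{2\le i<j\le m}(2+2s_is_j)\,y_{ij}^2+(\text{terms of degree}\ge3).$$
Averaging over $s$ isolates each variable. For $2\le i<j\le m$,
$$\psi_{ij}:=2^{1-m}\sum_{s:\ s_1=1}s_is_j\,\phi_s=-2y_{ij}^2+(\text{terms of degree}\ge3).$$
The lowest degree parts of the $d$ polynomials $\psi_{ij}$ are algebraically independent, so the $\psi_{ij}$ are algebraically independent. They are integral over $\mathcal R$. Hence $\mathcal R$ has transcendence degree $d$.

For $n=2^{4m+1}l$, use the family $H_b\otimes\mathbb C[\mathbb Z/l]$. The element $\omega$ of a tensor product is the tensor product of the elements $\omega$ of the factors. For $\mathbb C[\mathbb Z/l]$ it has the eigenvalue $l$. So the functions $16^m\,l\,(1-\phi_s)$ are eigenvalues for the new family, and the same argument applies. ∎
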